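\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\ve}{\varepsilon}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\xx}{\mathsf x}
\newcommand{\pp}{\mathsf p}

\begin{document}

\title[Interior regularity below the bounded slope condition]{Optimal interior regularity in the Hilbert--Haar problem below the bounded slope condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider minimizers of $\int_\Omega F(Du)\,dx$ on a smooth uniformly convex domain in $\R^n$, $n\ge3$, where $F$ is strictly convex and subject to no growth or ellipticity condition. They are Lipschitz for $C^{1,1}$ boundary data and, by a theorem of Clarke, locally Lipschitz for semiconvex data. For Lipschitz and $C^{1,\alpha}$ data we find the best interior modulus of continuity that holds uniformly in $F$. For Lipschitz data it is $h^{2/3}$ if $\Omega$ is an ellipsoid, and $h^{1/2}$ for every other domain. For $C^{1,\alpha}$ data the exponents are $(2+2\alpha)/(3+\alpha)$ and $(1+\alpha)/2$. We also construct, for each $\alpha\in(0,1)$, a single smooth integrand with positive definite Hessian and $C^{1,\alpha}$ data on a uniformly convex domain for which the Dirichlet problem has no locally Lipschitz solution.
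\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the interior regularity of solutions of the problem
\begin{equation}\tag{\bf P}\label{P}
\text{minimize }\int_\Omega F(Du)\,dx\quad\text{subject to }u=\varphi\text{ on }\partial\Omega,
\end{equation}
when nothing but strict convexity is known about $F:\R^n\to\R$. If $F$ is smooth, the Euler equation is
\begin{equation}\tag{\bf E}\label{E}
F_{p_ip_j}(Du)\,u_{x_ix_j}=0\quad\text{in }\Omega.
\end{equation}

Let $\Omega$ be smooth and uniformly convex. The Hilbert--Haar theory, in the form given by Miranda \cite{Mi} and by Hartman and Stampacchia \cite{HS}, provides a Lipschitz solution when $\varphi$ satisfies the bounded slope condition. On such a domain this means that $\varphi\in C^{1,1}$, see \cite{Ha}. The characteristic feature of the theory is that the Lipschitz constant does not depend on $F$. Clarke \cite{Cl} showed that one half of the condition already gives an interior Lipschitz estimate, again independent of $F$. On our domains this half means that $\varphi$ is semiconvex or semiconcave, see \cite{Bo}.

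For rougher data the known results are continuity and H\"older continuity up to the boundary, see, e.g., \cite{BMT,MT}. On a uniformly convex domain the estimate that is independent of $F$ has exponent $1/2$ for Lipschitz data and $(1+\alpha)/2$ for $C^{1,\alpha}$ data. This loss does occur at the boundary. For instance, $\sqrt{1-y^2}-\sqrt{1-x^2}$ solves \eqref{E} in the unit disc for $F=\sqrt{1+p_1^2}+\sqrt{1+p_2^2}$, and its boundary values are $|x|-|y|$.

That solution is smooth inside, which leaves a basic question. Does Clarke's interior estimate survive for $C^{1,\alpha}$ or Lipschitz data, and if not, what is the true interior modulus of continuity? Under structure conditions on $F$ there are interior gradient bounds, see \cite{LU}. Without them, De Filippis \cite{DF} and Gmeineder \cite{Gm} recently constructed interior singularities for integrands of linear growth. The first example has smooth data on a nonconvex domain, and the second has $W^{1,1}$ data on a Lipschitz domain. Both are essentially planar, and in the plane such behavior is impossible for Lipschitz data on a uniformly convex domain (Remark \ref{plane}). For $n\ge3$ we know of no earlier interior estimate, uniform in $F$, that improves on the boundary exponent, and of no example ruling one out.

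We answer the question for every smooth uniformly convex domain in dimension $n\geq3$. Let $0\le\alpha<1$, where $\alpha=0$ stands for Lipschitz data.
\begin{itemize}
\item On an ellipsoid, $C^{1,\alpha}$ data give an interior H\"older estimate with exponent $(2+2\alpha)/(3+\alpha)$, uniformly in $F$. This modulus is optimal.
\item On every other domain the optimal interior exponent is the boundary exponent $(1+\alpha)/2$.
\item For each $\alpha\in(0,1)$ there is one smooth integrand in $\R^3$, with positive definite Hessian, whose solution for certain $C^{1,\alpha}$ data is no better than $C^{(1+\alpha)/2}$ at an interior point.
\end{itemize}
Thus Clarke's theorem has no extension to $C^{1,\alpha}$ data, and a gain of interior regularity characterizes ellipsoids. The first two statements are unchanged if one admits only smooth uniformly convex integrands of quadratic growth. The integrand in the third has linear growth; see Remark \ref{limits}.

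The theorems are stated in Section \ref{statement}, and Section \ref{outline} describes the proofs.

Repeated indices are summed in \eqref{E} and in Section \ref{upper}. The letters $C$ and $c$ denote positive constants that may change from line to line, and $a\asymp b$ means $ca\le b\le Ca$. We write $\partial F$ for the subdifferential of $F$.

\section{Statement of main theorems}\label{statement}

Let $\Omega\subset\R^n$ be a bounded domain whose boundary is of class $C^\infty$ and has positive principal curvatures. We call such a domain \emph{uniformly convex}. We write $\Lip^\beta$ for $C^{0,\beta}$ if $0<\beta\le1$ and for $C^{1,\beta-1}$ if $1<\beta\le2$. Its norm is $\|\cdot\|_\beta$, and $\|\cdot\|_0$ is the supremum norm.

Let $F$ be convex. A Lipschitz function on a bounded open set is an \emph{$F$-minimizer} if it minimizes $\int F(Du)$ among Lipschitz functions with the same boundary values. We call $F$ \emph{regular} if it is smooth and its Hessian is bounded and uniformly positive definite. The following facts are classical for strictly convex $F$; see \cite[Chapter 1]{Gi} and \cite[Chapters 11--14]{GT}.
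\begin{enumerate}
\item[(H1)] For $\varphi\in\Lip^2(\partial\Omega)$ there is a unique $F$-minimizer $u$ in $\Omega$ with boundary values $\varphi$, and $|Du|\le C(\Omega)\|\varphi\|_2$.
\item[(H2)] Two $F$-minimizers that are ordered on the boundary are ordered inside. Affine functions are $F$-minimizers.
\item[(H3)] If $F$ and $\varphi$ are smooth and $D^2F>0$, then $u\in C^\infty(\bar\Omega)$.
\end{enumerate}

For $\varphi\in\Lip^\beta(\partial\Omega)$ and $0<\delta\le1$, mollification gives smooth $\varphi_\delta$ with
\begin{equation}\label{moll}
\delta^{-\beta}\|\varphi-\varphi_\delta\|_0+\|\varphi_\delta\|_\beta+\delta^{2-\beta}\|\varphi_\delta\|_2\le C\|\varphi\|_\beta .
\end{equation}
By (H2) the corresponding minimizers converge uniformly as $\delta\downarrow0$. We denote the limit by $u[F,\varphi]$ and call it the solution of \eqref{P}. By comparison, it agrees with any locally Lipschitz local minimizer in $C(\bar\Omega)$ that has boundary values $\varphi$. It also agrees with any minimizer in $W^{1,1}$, since the minimizers in (H1) minimize in $W^{1,1}$ as well \cite{Ce}. Taking $\delta\asymp|x-y|^{1/2}$ gives the classical estimate
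\begin{equation}\label{classical}
|u(x)-u(y)|\le C(\Omega,\beta)\|\varphi\|_\beta|x-y|^{\beta/2},\qquad x,y\in\bar\Omega .
\end{equation}

\begin{theorem}\label{t1}
Let $\Omega$ be an ellipsoid, $F$ strictly convex, $0<\beta<2$ and $\varphi\in\Lip^\beta(\partial\Omega)$. If $x,y\in\Omega$ have distance at least $d$ from $\partial\Omega$, then $u=u[F,\varphi]$ satisfies
\[
|u(x)-u(y)|\le C(\Omega,\beta)\|\varphi\|_\beta\Big(\frac{|x-y|}{\sqrt d}\Big)^{2\beta/(2+\beta)}.
\]
\end{theorem}

\begin{theorem}\label{t2}
Let $n\ge3$, let $\Omega$ be uniformly convex, and let $1\le\beta<2$. Put
\[
\gamma=\frac{2\beta}{2+\beta}\ \text{ if $\Omega$ is an ellipsoid},\qquad \gamma=\frac\beta2\ \text{ otherwise}.
\]
There are a compact set $K\subset\Omega$ and $c>0$ with the following property. For every small $h>0$ there are a regular $F$, a smooth $\varphi$ with $\|\varphi\|_\beta\le1$, and points $x,y\in K$ with $|x-y|\le h$, such that $u=u[F,\varphi]$ satisfies
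\[
|u(x)-u(y)|\ge ch^\gamma .
\]
\end{theorem}

\begin{theorem}\label{t3}
Let $1<\beta<2$. There are a uniformly convex domain $\Omega\subset\R^3$ containing the origin, an integrand $F\in C^\infty(\R^3)$ with $D^2F>0$, and $\varphi\in\Lip^\beta(\partial\Omega)$, such that $u=u[F,\varphi]$ satisfies
\[
\limsup_{x\to0}\frac{|u(x)-u(0)|}{|x|^{\beta/2}}>0 .
\]
In particular, \eqref{E} has no locally Lipschitz weak solution in $C(\bar\Omega)$ with boundary values $\varphi$.
\end{theorem}

\begin{remark}\label{plane}
The restriction $n\ge3$ is necessary, by an argument going back to Rad\'o \cite{Ra}. Let $n=2$, let $F$ be regular, and let $\ell$ be the tangent affine function of $u$ at an interior point $x_0$. Then $\varphi-\ell$ has at least four zeros on $\partial\Omega$. If $|D\ell|$ is large in terms of $\|\varphi\|_1$, $\Omega$ and $\operatorname{dist}(x_0,\partial\Omega)$, it has only two. So in the plane Lipschitz data give an interior Lipschitz estimate.
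\end{remark}

\begin{remark}\label{limits}
Theorems \ref{t1} and \ref{t2} and the estimate \eqref{classical} settle the problem for estimates that are uniform in $F$. For individual integrands our result is less complete. The integrand of Theorem \ref{t3} has linear growth, and we do not claim that its solution lies in $W^{1,1}$. We do not decide whether local Lipschitz continuity can fail for Lipschitz data and one fixed superlinear integrand, or for one fixed strictly convex integrand on a ball.
\end{remark}

\section{Outline and strategy of the proofs}\label{outline}

Equation \eqref{E} is invariant under translations and under the dilations $u\mapsto t^{-1}u(tx)$. These two symmetries underlie the theorems of Hilbert--Haar and of Clarke, respectively. In Section \ref{upper} we combine their generators in the function
\[
|Du|^2-(x\cdot Du-u)^2 .
\]
It obeys the maximum principle in the unit ball, and on the sphere the square of the normal derivative cancels from it. The quadratic form $|p|^2-(x\cdot p)^2$ is dual to $|\xi|^2+(x\cdot\xi)^2/(1-|x|^2)$. Weights of the latter type are used for the same purpose in the interior estimates for degenerate Bellman equations of Krylov \cite{Kr} and Zhou \cite{Zh}, who have rotation invariance at their disposal.

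For Theorem \ref{t2} we use integrands whose minimizers decouple along a family of surfaces. On each surface the minimizer is rigid along a quadrilateral that touches the boundary at four points. Its height is fixed by one pair of opposite vertices or by the other, according to a flux balance of the kind found by Jenkins and Serrin \cite{JS}. A change of size $\delta$ in the shape of the surface tips the balance and moves the minimizer by $\delta^{\beta/2}$. If $\Omega$ is not an ellipsoid, parallel plane sections produce such a change of shape. In a ball they do not, and slightly curved surfaces are needed. The tools are in Sections \ref{aux} and \ref{quad}, and the proof is in Section \ref{proof2}.

Theorem \ref{t3} requires one planar model that works at all scales at once. We give it explicitly in Section \ref{model}. In Section \ref{proof3} we make the integrand smooth and strictly convex by a perturbation that fades very fast as the third component of the gradient grows.

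\section{Proof of Theorem \ref{t1}}\label{upper}

The class of strictly convex integrands is invariant under linear changes of variables, so we may take $\Omega$ to be the unit ball.

\begin{lemma}\label{gradient}
If $\varphi$ is smooth, then $u=u[F,\varphi]$ satisfies
\[
(1-|x|^2)|Du|^2\le C(n)\|\varphi\|_0\|\varphi\|_2\quad\text{a.e. in }\Omega .
\]
\end{lemma}

\begin{proof}
Let $F_k$ be a mollification of $F$ at scale $1/k$, plus $|p|^2/k$. By (H1), lower semicontinuity and uniqueness, $u[F_k,\varphi]\to u$ uniformly. So we may assume that $F$ is smooth with $D^2F>0$, and then $u\in C^\infty(\bar\Omega)$.

Put $a_{ij}=F_{p_ip_j}(Du)$, and let
\[
\mathcal L=a_{ij}\partial_{x_i}\partial_{x_j}+F_{p_ip_jp_k}(Du)u_{x_ix_j}\partial_{x_k}
\]
be the linearization of \eqref{E}. Differentiating the families of solutions $u(x+te)$ and $t^{-1}u(tx)$ shows that $\mathcal L$ annihilates each $u_{x_m}$ and also $\omega=x\cdot Du-u$. Since $D\omega=D^2u\,x$,
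\[
\mathcal L\big(|Du|^2-\omega^2\big)=2(\delta_{lm}-x_lx_m)\,a_{ij}u_{x_lx_i}u_{x_mx_j}\ge0\quad\text{in }\Omega .
\]

Put $M=\|\varphi\|_0$ and $S=\|\varphi\|_2$. Then $|u|\le M$ and $|Du|\le CS$. Let $D_\tau$ be the tangential gradient on the sphere. By interpolation $|D_\tau\varphi|^2\le CMS$, so on $\partial\Omega$
\[
|Du|^2-\omega^2=|D_\tau\varphi|^2+2\varphi\,x\cdot Du-\varphi^2\le CMS .
\]
By the maximum principle the same bound holds in $\Omega$. It remains to note that $\omega^2\le|x|^2|Du|^2+CMS$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Let $h=|x-y|/\sqrt d$. We may assume $h\le1$. Apply Lemma \ref{gradient} to $\varphi_\delta$ along the segment $[x,y]$. By \eqref{moll} and (H2),
\[
|u(x)-u(y)|\le C\|\varphi\|_\beta\big(\delta^\beta+h\,\delta^{\beta/2-1}\big).
\]
Now take $\delta=h^{2/(2+\beta)}$.
\end{proof}

\section{Reduction to degenerate integrands and a comparison lemma}\label{aux}

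In this section $F$ is convex and globally Lipschitz, but need not be strictly convex. By density, an $F$-minimizer then minimizes with respect to all perturbations in $W^{1,1}_0$.

\begin{lemma}\label{reduce}
Let $\varphi\in C^\infty(\partial\Omega)$. There are regular integrands $F_k$ such that $u[F_k,\varphi]$ converges uniformly to an $F$-minimizer $u$ with the following properties.
\begin{enumerate}
\item[(i)] An affine function that lies below (above) $\varphi$ on $\partial\Omega$ lies below (above) $u$ in $\Omega$.
\item[(ii)] If $F$ depends only on $p'=(p_1,\dots,p_m)$, then $u(\cdot,x'')$ is an $F$-minimizer in every section $\{x':(x',x'')\in\Omega\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $F_k$ as in Lemma \ref{gradient} and pass to a subsequence. By (H1) and lower semicontinuity the limit is an $F$-minimizer, and (H2) gives (i).

For (ii), fix $x_0''$ and put $u_0=u(\cdot,x_0'')$. Let $\zeta$ and $\eta$ be test functions on the section, with $0\le\eta\le1$ and $\eta=1$ on the support of $\zeta$. Let $0\le\chi(x'')\le1$ be a cutoff supported in $B_\delta(x_0'')$. Comparing $u$ with $(1-\chi\eta)u+\chi\eta(u_0+\zeta)$ and using convexity, we get
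\[
\int\chi\eta\,F(D'u)\,dx\le\int\chi\eta\,F(Du_0+D\zeta)\,dx+C\delta\int\chi\,dx'' .
\]
Divide by $\int\chi\,dx''$ and let $\delta\downarrow0$. By lower semicontinuity, $\int\eta F(Du_0)\le\int\eta F(Du_0+D\zeta)$, which proves (ii).
\end{proof}

Let $G$ be a bounded convex open set, $\xi$ a bounded vector field on $G$, and $N$ an affine function that is positive in $G$. We say that $\xi$ is \emph{saturated along $N$} if almost every point of the hyperplane $\{N=0\}$ has a neighborhood $O$ such that
\begin{equation}\label{sat}
F(p+sDN)\le F(p)+s\,\xi(x)\cdot DN\qquad\text{for all $p$, all $s>0$, and a.e. }x\in O\cap G.
\end{equation}
No boundary inequality is needed on such a hyperplane.

\begin{lemma}\label{compare}
Let $u$ be an $F$-minimizer in $G$. Let $\xi$ be bounded, divergence free in $G$, and saturated along $N_1,\dots,N_J$. Suppose that $v\in W^{1,1}(G)\cap C(\bar G)$ satisfies $v\le u$ on $\partial G\cap\{\min_jN_j>0\}$. Then
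\[
\int_{G\cap\{u<v\}}\big[F(Du)-F(Dv)-\xi\cdot(Du-Dv)\big]dx\le0 .
\]
If moreover $\xi\in\partial F(Dv)$ a.e., then $\xi\in\partial F(Du)$ a.e. on $\{u<v\}$.
\end{lemma}

\begin{proof}
Put $\zeta=(v-u)_+$ and $\eta_k=\prod_j\min\{1,kN_j\}$. Then $\eta_k\zeta\in W^{1,1}_0(G)$, and $D\eta_k=\sum_js_jDN_j$ with $0\le s_j\le k1_{\{N_j<1/k\}}$. The part of $G\cap\{N_j<1/k\}$ where \eqref{sat} fails for $N_j$ has measure $o(1/k)$. Hence
\begin{align*}
0&\le\int_G\big[F(Du+\eta_kD\zeta+\zeta D\eta_k)-F(Du)\big]\\
&\le\int_G\big[F(Du+\eta_kD\zeta)-F(Du)+\zeta\,\xi\cdot D\eta_k\big]+o(1).
\end{align*}
Since $\xi$ is divergence free, $\int\zeta\,\xi\cdot D\eta_k=-\int\eta_k\,\xi\cdot D\zeta$. Letting $k\to\infty$ gives the inequality. If $\xi\in\partial F(Dv)$, the integrand is nonnegative, so it vanishes a.e. This gives the last assertion.
\end{proof}

\section{Construction of barriers on a quadrilateral}\label{quad}

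Let $D\subset\R^2$ be uniformly convex, and let $X_1,\dots,X_4\in\partial D$ be in cyclic order, with indices taken mod $4$. Let $N_i$ be an affine function that vanishes on the tangent line at $X_i$ and is positive in $D$. We call the four points \emph{balanced} if the normal turns by less than $\pi$ between consecutive points and
\begin{equation}\label{balanced}
\prod_iN_i(X_{i+1})=\prod_iN_i(X_{i-1}).
\end{equation}
Assume this from now on. Then $Q=\{\min_iN_i>0\}$ is a bounded quadrilateral. It is made up of the inscribed quadrilateral $P=X_1X_2X_3X_4$ and four triangles $P_i$ with bases $X_iX_{i+1}$.

By \eqref{balanced} there are $\omega_i>0$ with $\omega_iN_i(X_{i+1})=\omega_{i-1}N_i(X_{i-1})$. Put
\[
\xi_i=(-1)^i\omega_i(X_{i+1}-X_i),\qquad \xi=\xi_i\text{ in }P_i,\qquad\xi=0\text{ in }P.
\]
Thus $\xi_i$ points from the even endpoint of the $i$-th side to the odd one. For $\kappa\ge0$ define
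\[
F_\kappa(p,q)=\max\Big\{0,\ \max_i\big[\xi_i\cdot p-2\omega_i(1-\kappa q)\big]\Big\},\qquad(p,q)\in\R^2\times\R .
\]
We regard $F_0$ as a function of $p$ alone. Let $\ell_i$ be the affine function with $\ell_i(X_j)=(-1)^{j+1}$ for $j=i-1,i,i+1$, and put
\[
V^+=\max\{\ell_1,\ell_3\},\qquad V^-=\min\{\ell_2,\ell_4\},\qquad\Delta=V^+-V^- .
\]
Both $V^+$ and $V^-$ vanish at the midpoints of the sides of $P$.

\begin{lemma}\label{flux}
The field $\xi$ is divergence free in $Q$ and saturated for $F_0$ along $N_2$ and $N_4$. Moreover $F_0(DV^-)=0$ and $\xi\in\partial F_0(DV^-)$ a.e. in $Q$, and
\begin{equation}\label{gap}
\Delta\ge c\min_i|X-X_i|\quad\text{on }\partial D.
\end{equation}
\end{lemma}

\begin{proof}
The jumps of $\xi$ in $Q$ are tangent to the sides of $P$, so $\operatorname{div}\xi=0$.

By the choice of $\omega_i$, the vector $\xi_{i-1}-\xi_i$ is tangent to $\partial D$ at $X_i$. Hence $\xi_1\cdot DN_2=\xi_2\cdot DN_2>0$. The vector $\xi_2-\xi_3=\omega_2(X_3-X_2)+\omega_3(X_4-X_3)$ points along the side $\{N_3=0\}$ of $Q$, away from the side $\{N_2=0\}$. Hence $\xi_3\cdot DN_2<\xi_2\cdot DN_2$, and likewise $\xi_4\cdot DN_2<\xi_1\cdot DN_2$. This gives saturation along $N_2$. The case of $N_4$ is the same.

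We have $\ell_2=1$ on the diagonal $X_1X_3$ and $\ell_2(X_2)=-1$, so $\ell_2(X_4)>1$. Therefore $\xi_i\cdot D\ell_2=2\omega_i$ for $i=1,2$, and $\xi_i\cdot D\ell_2<0$ for $i=3,4$. Thus $F_0(D\ell_2)=0$ and $0,\xi_1,\xi_2\in\partial F_0(D\ell_2)$. On the side of the diagonal that contains $P_1$ and $P_2$ we have $V^-=\ell_2$. The other side is symmetric.

Finally, $\Delta=\ell_1-\ell_2$ in $P_1$. This affine function vanishes on $X_1X_2$ and is negative at $X_4$, so it is a positive multiple of the distance to the base of $P_1$. The same holds in each $P_i$, and \eqref{gap} follows.
\end{proof}

Next we define the boundary data. Fix $\beta\in[1,2)$. Let $0\le\chi\le1$ be smooth, equal to $1$ near $X_1,X_3$ and to $0$ near $X_2,X_4$. Let $0\le\vartheta\le1$ be smooth, equal to $1$ on $B_{1/2}$ and supported in $B_1$. For small $r>0$ put $\vartheta_i(X)=\vartheta((X-X_i)/r)$ and $\ve=c_0r^\beta$. Here $c_0\le1/32$ is fixed so small that, by \eqref{gap}, $\Delta\ge4\ve$ on $\partial D\setminus\bigcup_iB_{r/2}(X_i)$. In a fixed thin neighborhood of $\partial D$ define
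\[
\varphi_r=\chi(V^+-2\ve)+(1-\chi)(V^-+2\ve)+4\ve\sum_i(-1)^{i+1}\vartheta_i ,
\]
and extend it to $\R^2$ by a fixed cutoff. The creases of $V^+$ and $V^-$ meet this neighborhood only where their coefficients vanish. So $\varphi_r$ is smooth, and $\|\varphi_r\|_\beta\le C$. Near $\partial D$,
\begin{equation}\label{data}
\varphi_r-V^--2\ve=\chi(\Delta-4\ve)+4\ve(\vartheta_1+\vartheta_3-\vartheta_2-\vartheta_4).
\end{equation}
Consequently
\begin{equation}\label{data2}
\varphi_r\ge V^-+2\ve\quad\text{on }\partial D\setminus\big(B_r(X_2)\cup B_r(X_4)\big).
\end{equation}

The construction has a \emph{mirror symmetry}. Shifting the indices by one replaces $\xi$, $V^\pm$, $\varphi_r$ and $F_\kappa(p,q)$ by $-\xi$, $-V^\mp$, $-\varphi_r$ and $F_\kappa(-p,q)$. This corresponds to the substitution $u(X,z)\mapsto-u(X,-z)$. So each lower bound proved below has a matching upper bound.

\section{Proof of Theorem \ref{t2}}\label{proof2}

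We write points of $\R^n$ as $(X,z,w)\in\R^2\times\R\times\R^{n-3}$, with $X=(x,y)$. The statement is invariant under affine changes of variables and under multiplication of $u$ by constants. It therefore suffices to take $\varphi=\varphi_r(X)$ and $F=F_\kappa$, and to prove the lower bound for the minimizer $u$ of Lemma \ref{reduce}.

For balanced points, any three of the $N_i$ are linearly independent. So there is a relation $\sum_i\sigma_iN_i=0$, unique up to a factor. Evaluating it at the corners of $Q$ shows that the $\sigma_i$ alternate in sign.

\begin{lemma}\label{section}
If $\Omega$ is not an ellipsoid, there are affine coordinates with the following property. The section $D=\{X:(X,0,0)\in\Omega\}$ has four balanced points, and the tangent planes of $\Omega\cap\{w=0\}$ at these points are $\{N_i(X)+\mu_iz=0\}$ with $\sum_i\sigma_i\mu_i\ne0$.
\end{lemma}

\begin{proof}
By the Pick--Berwald theorem \cite[Chapter II]{NS}, a nondegenerate hypersurface whose cubic form vanishes identically lies on a quadric. Hence near some point, in suitable affine coordinates, $\partial\Omega$ is the graph of $\frac12|x'|^2+\Theta(x')+O(|x'|^4)$, where $\Theta$ is a cubic form not divisible by $|x'|^2$. Its restriction to some $2$-plane is not divisible by $|x'|^2$ either. Otherwise $\Theta/|x'|^2$ would be linear on every $2$-plane, and hence linear. We restrict to the three-dimensional section over this plane and identify the plane with $\mathbb C$. After a shear and a rotation, the boundary is
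\[
z=\tfrac12|X|^2+\Theta(X)+O(|X|^4),\qquad\Theta(X)=c_*\operatorname{Re}X^3,\quad c_*\neq0 .
\]

For small $s>0$ replace $(X,z)$ by $(sX,s^2(z+\frac12))$. The boundary becomes $z=\rho(X)-\frac12$, where $\rho=\frac12|X|^2+s\Theta+O(s^2)$ in $C^2_{\rm loc}$. Let $X_1,\dots,X_4$ be the points of $\{\rho=\frac12\}$ with arguments $\phi$, $\phi+\pi/3$, $\phi+\pi$, $\phi+5\pi/3$. We may take $N_i(X)=-D\rho(X_i)\cdot(X-X_i)$, and then $\mu_i=1$.

Put $d_i=X_{i+1}-X_i$. Since $\rho(X_i)=\rho(X_{i+1})$, Taylor's formula gives
\begin{align*}
N_i(X_{i+1})&=\tfrac12|d_i|^2+s\big[\tfrac12D^2\Theta(X_i)(d_i,d_i)+\Theta(d_i)\big]+O(s^2),\\
N_{i+1}(X_i)&=\tfrac12|d_i|^2+s\big[\tfrac12D^2\Theta(X_{i+1})(d_i,d_i)-\Theta(d_i)\big]+O(s^2).
\end{align*}
The difference is $-s\Theta(d_i)+O(s^2)$. For $s=\phi=0$ the numbers $d_i^3/|d_i|^2$ are $1$, $-\sqrt{-3}$, $-\sqrt{-3}$, $-1$. Therefore
\[
\log\prod_i\frac{N_i(X_{i+1})}{N_{i+1}(X_i)}=-2s\sum_i\frac{\Theta(d_i)}{|d_i|^2}+O(s^2)=-4\sqrt3\,c_*s\sin3\phi+O(s^2).
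\]
By the intermediate value theorem the points are balanced for some $\phi=O(s)$.

Normalize $\sigma_1=1$. The relation $\sum\sigma_iN_i(0)=0$ and the expansion $N_i(0)=1+s\Theta(X_i)+O(s^2)$ give $\sum\sigma_i=-s\sum\sigma_i\Theta(X_i)+O(s^2)$. The values $\Theta(X_i)$ are $c_*,-c_*,-c_*,-c_*$ up to $O(s)$. Hence $\sum\sigma_i=-2c_*s+O(s^2)$, which is nonzero for small $s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2} when $\Omega$ is not an ellipsoid]
Use the coordinates of Lemma \ref{section} and take $F=F_0$. For $a\in\R$ and $b\in\R^2$ put $S_z(X)=(1+az)X+zb$. Then
\[
N_i(S_zX)+\mu_iz=(1+az)N_i(X)+z\big[\mu_i+b\cdot DN_i-aN_i(0)\big].
\]
As $a$ and $b$ vary, the vectors $(b\cdot DN_i-aN_i(0))_i$ fill $\sigma^\perp$. Since the $\sigma_i$ alternate and $\sigma\cdot\mu\ne0$, we can make the bracket equal to $(-1)^i\mu_0$ with $\mu_0\ne0$. After a linear change of $z$ we have $\mu_0=1$. Let $D_z=\{X:(S_zX,z,0)\in\Omega\}$. For small $z$,
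\begin{equation}\label{slices}
0\le(1+az)N_i(X)+(-1)^iz\le C\big(|X-X_i|^2+z^2\big)\quad\text{on }\partial D_z .
\end{equation}

Let $\delta>0$ be small. By \eqref{slices}, $N_1$ and $N_3$ are positive on $\bar D_\delta$. Also $\partial D_\delta\cap\bar Q$ has distance at least $2r$ from $X_2$ and $X_4$, where $r=c\sqrt\delta$. We use the data $\varphi_r$, so that $\ve\asymp\delta^{\beta/2}$ and $\delta=o(\ve)$.

By Lemma \ref{reduce}, $\tilde u(X)=u(S_\delta X,\delta,0)/(1+a\delta)$ is an $F_0$-minimizer in $D_\delta$. Its boundary values are $\varphi_r+O(\delta)$, and $\partial D_\delta$ lies within $C\delta$ of $\partial D$. So \eqref{data2} gives
\[
\tilde u\ge v:=V^-+\ve\quad\text{on }\partial D_\delta\cap\bar Q .
\]
By Lemmas \ref{compare} and \ref{flux}, applied in $G=D_\delta\cap Q$, we have $\xi\in\partial F_0(D\tilde u)$ a.e. on $\{\tilde u<v\}$.

In the triangle $X_1X_2X_3$ we have $\xi=0$. There this means $F_0(D\tilde u)=0$, and hence $\xi_1\cdot D\tilde u\le2\omega_1=\xi_1\cdot Dv$. Thus $(v-\tilde u)_+$ is nondecreasing in the direction $\xi_1$ in the part of this triangle that lies in $D_\delta$, and by continuity in its closure. Let $X_0$ be the midpoint of $X_1X_2$. The segment from $X_0$ to $X_1$ has direction $\xi_1$ and meets $\partial D_\delta$, where $(v-\tilde u)_+=0$. Hence $\tilde u(X_0)\ge\ve$.

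The same argument works on each side of $P$, so the mirror symmetry gives the opposite bound at $z=-\delta$. Altogether
\[
u(S_\delta X_0,\delta,0)-u(S_{-\delta}X_0,-\delta,0)\ge\ve\asymp\delta^{\beta/2}.
\]
Both points lie within $C\delta$ of the fixed interior point $(X_0,0,0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2} when $\Omega$ is an ellipsoid]
Let $D$ be the unit disc, with the points $(1,0)$, $(0,1)$, $(-1,0)$, $(0,-1)$. They are balanced, with $\omega_i=1$ and
\[
Q=(-1,1)^2,\quad V^+=2|x|-1,\quad V^-=1-2|y|,\quad\Delta=2(|x|+|y|-1).
\]
For small $r$ put
\[
\kappa=\frac r{2\sqrt\ve},\qquad\tau=8\kappa\ve .
\]
Then $\kappa\to0$ as $r\to0$, and $\kappa\tau=2r^2$. We may take $\Omega$ to be the ball of radius $(1+\kappa^2)^{1/2}$ about the origin. We take $F=F_\kappa$ and restrict $u$ to $\Omega'=\Omega\cap\{w=0\}$, where it is an $F_\kappa$-minimizer. Put
\[
U=z-\kappa u,\qquad W=z-\kappa(V^-+\ve),\qquad T(s)=\min\{\max\{s,\tau\},2\tau\},
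\]
and let $G=\Omega'\cap(Q\times\R)$.

\emph{Step 1: $T(U)\le T(W)$ on $\partial G\cap\{|y|<1\}$.} Consider the affine function
\[
\ell=2x-1-2\ve-\kappa^{-2}(1+\kappa^2-x-\kappa z).
\]
On $\partial\Omega$ the last parenthesis is half the squared distance to the point $(X_1,\kappa,0)$. For $X$ in a fixed neighborhood of $X_1$ we have $\varphi_r\ge2x-1-2\ve$, and on the rest of $\partial\Omega$ we have $\ell\le C-c\kappa^{-2}$. So $\ell\le\varphi_r$ on $\partial\Omega$, and $\ell\le u$ by Lemma \ref{reduce}. For $x=1$ this reads $U\le2\kappa\ve<\tau$. The claim follows on $\{x=1\}$, and in the same way on $\{x=-1\}$.

Now suppose that $T(U)>T(W)$ at a point of $\partial\Omega'$ with $X\in\bar Q$. Then $U>W$, $U>\tau$ and $W<2\tau$, that is,
\begin{equation}\label{bad}
\varphi_r<V^-+\ve,\qquad\tau+\kappa\varphi_r<z<2\tau+\kappa(V^-+\ve).
\end{equation}
In particular $|z|\le C\kappa$, so $X$ is within $C\kappa^2$ of $\partial D$ and \eqref{data} applies.

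If $X\in B_r(X_2)\cup B_r(X_4)$, then $\varphi_r\ge-1-2\ve$ and $V^-\le-1+2r$. By \eqref{bad}, $-\kappa+\frac34\tau<z<0$, so $z^2<\kappa^2-\kappa\tau$. Then $x^2+y^2+z^2<r^2+1+\kappa^2-2r^2$, which is impossible on $\partial\Omega'$.

Otherwise, \eqref{data} and \eqref{bad} give $\chi>0$ and $\Delta<4\ve$. So $X$ is close to $X_1$ or $X_3$, where $\chi=1$ and $\varphi_r>0$. By \eqref{bad}, $0<z<\kappa+17\kappa\ve$, and hence $x^2+y^2\ge1-Cr^2$. Since $|x|\ge x^2$, we get $\Delta\ge|y|-Cr^2$. It follows that $|y|\le r/4$ and $1-|x|\le Cr^2$, so $\vartheta_1+\vartheta_3=1$ at $X$. Now \eqref{data} gives $\varphi_r-V^--2\ve=\Delta\ge-Cr^2>-\ve$, contradicting \eqref{bad}.

\emph{Step 2: comparison.} Put $\tilde u=(z-T(U))/\kappa$ and $v=(z-T(W))/\kappa$. We have $F_\kappa(Du)=\Phi(DU)$, where $\Phi$ is convex and positively homogeneous of degree one. Also $\Phi(DU)=\Phi(DT(U))+\Phi(D(U-T(U)))$ a.e. Since $\Phi$ is subadditive, $T(U)$ is a $\Phi$-minimizer. Thus $\tilde u$ is an $F_\kappa$-minimizer.

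Let $\Xi=\Xi_i:=(\xi_i,2\kappa)$ over $P_i$, and $\Xi=0$ over $P$. By Lemma \ref{flux} this field is divergence free and saturated along $N_2$ and $N_4$. The gradient of $v$ is either $(DV^-,0)$ or $(0,0,1/\kappa)$. At the latter point all five affine functions defining $F_\kappa$ vanish. So $\Xi\in\partial F_\kappa(Dv)$ in both cases. By Step 1 and Lemma \ref{compare}, $\Xi\in\partial F_\kappa(D\tilde u)$ a.e. on $\{\tilde u<v\}$.

Over the triangle $X_1X_2X_3$ this gives $\Xi_1\cdot D\tilde u\le2=\Xi_1\cdot Dv$ on $\{\tilde u<v\}$. So $(v-\tilde u)_+$ is nondecreasing there in the direction $\Xi_1$. Let $X_0=(\frac12,\frac12)$ and $z_0=\tau+\kappa\ve$. The segment from $(X_0,z_0)$ to $(X_1,z_0+\kappa)$ has direction $\Xi_1$ and leaves $\Omega'$. Hence $T(U)\le T(W)=\tau$ at $(X_0,z_0)$, which means $u(X_0,z_0)\ge\ve$.

By the mirror symmetry, $u(X_0,-z_0)\le-\ve$. Finally $z_0=9\kappa\ve\asymp r^{(2+\beta)/2}$, so $\ve\asymp z_0^{2\beta/(2+\beta)}$.
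\end{proof}

\section{Construction of a planar integrand and its barrier}\label{model}

Fix $1<\beta<2$ and put $l=2/\beta-1\in(0,1)$. For $|\theta|<\pi/2$ let
\[
w(\theta)=|\sin\theta|^l\cos^{2l+1}\theta,\qquad\xx(\theta)=c_1\int_0^\theta w,\qquad\pp(\theta)=\int_0^\theta\frac1w ,
\]
where $c_1$ is chosen so that $\xx(\pi/2)=1$. Then $\xx$ is a homeomorphism onto $(-1,1)$, and $\pp$ is one onto $\R$. Define an even function $g$ by $g(0)=0$ and $g'(\xx(\theta))=\pp(\theta)$. Write $\theta^*=\pi/2-\theta$. As $\theta\downarrow0$,
\begin{equation}\label{asym}
\xx(\theta)\asymp\theta^{l+1},\quad\pp(\theta)\asymp\theta^{1-l},\quad1-\xx(\theta^*)\asymp\theta^{2l+2},\quad\pp(\theta^*)\asymp\theta^{-2l}.
\end{equation}
Hence $M:=g(1)$ is finite, and on $[-1,1]$
\begin{equation}\label{g}
g(x)\asymp|x|^\beta,\qquad M-g(x)\asymp(1-|x|)^{\beta/2}.
\end{equation}
Since $g''(x)\asymp|x|^{\beta-2}$ near $0$, we have $g\in\Lip^\beta_{\rm loc}(-1,1)$.

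Let $H(s)=c_2\int_0^s|t|^l(1-t^2)^{(l-1)/2}dt$ for $|s|\le1$, normalized by $H(1)=1$, and let $H(s)=\operatorname{sign}s$ for $|s|\ge1$. Define a continuous field on $\R^2$ by
\[
A\big(\pp(\theta),\pp(\psi)\big)=\Big(H\Big(\frac{\sin\theta}{\cos\psi}\Big),\,H\Big(\frac{\sin\psi}{\cos\theta}\Big)\Big).
\]
On $Q=(-1,1)^2$ put
\[
V(x,y)=g(x)-g(y),\quad\xi=A(DV),\quad L=\{(\xx(\theta),\xx(\psi)):|\theta|+|\psi|<\pi/2\}.
\]
In the limiting case $l=0$ these formulas describe the limit shape of domino tilings of the Aztec diamond \cite{CEP}, and $L$ is the disc inside the arctic circle. We do not use this fact.

\begin{lemma}\label{integrand}
We have $A=DE$ for a convex function $E\in C^1(\R^2)$, which is even in each variable and symmetric under their exchange. It is strictly convex on the open set $\{|\theta|+|\psi|<\pi/2\}$. The field $\xi$ is divergence free in $Q$.
\end{lemma}

\begin{proof}
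Where $|\theta|+|\psi|>\pi/2$, the field $A$ is locally constant, with values $(\pm1,\pm1)$. Where $|\theta|+|\psi|<\pi/2$, put $s=\sin\theta$, $t=\sin\psi$ and $J=1-s^2-t^2>0$. Differentiation gives
\[
DA=c_2J^{(l-1)/2}\begin{pmatrix}|s|^{2l}\cos^{2l+2}\theta\,\cos^{-2l}\psi&|st|^lst\\ |st|^lst&|t|^{2l}\cos^{2l+2}\psi\,\cos^{-2l}\theta\end{pmatrix}.
\]
This matrix is symmetric and has determinant $c_2^2J^l|st|^{2l}$. It is positive definite off the axes, and along each axis the corresponding diagonal entry is positive except at the origin. Since $A$ is continuous across the four separating curves, the assertions about $E$ follow.

At the point $(\xx(\theta),\xx(\psi))\in L$, off the axes,
\[
\partial_x\xi_1=\frac{c_2}{c_1}J^{(l-1)/2}(\cos\theta\cos\psi)^{-2l}=-\partial_y\xi_2 .
\]
Since $\xi$ is continuous in $Q$ and locally constant outside $\bar L$, it is divergence free.
\end{proof}

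In the first quadrant, $\partial L$ is the arc $Y(\theta)=(\xx(\theta),\xx(\theta^*))$, $0<\theta<\pi/2$. Its slope is $-\tan^{l+1}\theta$, so $L$ is convex. Along the arc, $DV$ equals $\Pi(\theta)=(\pp(\theta),-\pp(\theta^*))$. The curve $\Pi$ bounds the set $\mathcal K=\{DE=(1,-1)\}$, which is convex because $E$ is convex. We have
\[
Y'=c_1\big(w(\theta),-w(\theta^*)\big),\qquad\Pi'=\big(1/w(\theta),1/w(\theta^*)\big),\qquad Y'\cdot\Pi'=0 .
\]
So $Y'(\theta)$ is the inner normal of $\mathcal K$ at $\Pi(\theta)$, and
\begin{equation}\label{cell}
p\cdot Y'(\theta)\ge\Pi(\theta)\cdot Y'(\theta)\qquad\text{for all }p\in\mathcal K .
\end{equation}

The tangent half-lines $Y(\theta)+\sigma Y'(\theta)$, $\sigma>0$, foliate the part of $Q\setminus\bar L$ in the first quadrant. Define $v_*=V$ on $\bar L$ and
\[
v_*\big(Y(\theta)+\sigma Y'(\theta)\big)=V(Y(\theta))+\sigma\,\Pi(\theta)\cdot Y'(\theta),
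\]
and extend $v_*$ evenly in $x$ and in $y$.

\begin{lemma}\label{barrier}
We have $v_*\in C(\bar Q)\cap C^1(Q)\cap W^{1,1}(Q)$, $v_*\le V$, and $DE(Dv_*)=\xi$. There is $\eta>0$ such that
\begin{equation}\label{valley}
v_*\le-M+\tfrac12g(x)\quad\text{on }\bar Q\cap\{1-|y|\le\eta x^2\}.
\end{equation}
\end{lemma}

\begin{proof}
We work in the first quadrant. Since $Y'\cdot\Pi'=0$, we have $Dv_*=\Pi(\theta)$ on the half-line with parameter $\theta$. Hence $v_*\in C^1(Q)$ and $DE(Dv_*)=\xi$. Outside $L$ we have $DV\in\mathcal K$, so \eqref{cell} gives $V(Y(\theta))\le v_*\le V$ on that half-line.

Let $(x,y)$ lie on it, and put $s=\xx(\theta)\le x$. By \eqref{asym}, $1-\xx(\theta^*)\ge cs^2$ and $\tan^{l+1}\theta\ge cs$. Therefore $1-y\ge csx$. If $\theta\le\pi/4$, then \eqref{asym} and \eqref{g} also give
\[
0\le v_*+M\le Cs^\beta+\big(\pp(\theta)+\pp(\theta^*)\tan^{l+1}\theta\big)(x-s)\le Cs^{\beta-1}x .
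\]
On $\bar L$ we have $1-y\ge cx^2$. So for small $\eta$, a point of $Q$ with $1-y\le\eta x^2$ lies on a half-line with $s\le C\eta x$. There $v_*+M\le C\eta^{\beta-1}x^\beta$, which gives \eqref{valley}.

These bounds show that $v_*$ is continuous up to the side $y=1$ and at $(1,0)$. The rest of the side $x=1$ is crossed transversally by the half-lines. Finally, $v_*$ is bounded and monotone in each variable in each quadrant, so it lies in $W^{1,1}(Q)$.
\end{proof}

\section{Proof of Theorem \ref{t3}}\label{proof3}

\subsection*{The domain and the data}
Fix an integer $m\ge\max\{2,4/\eta\}$, and let $\Omega=\{\rho<1\}$, where
\[
\rho(x,y,z)=\Big(\frac14+\frac z{100}\Big)x^2+\Big(\frac14-\frac z{100}\Big)y^2+\frac34\big(x^{2m}+y^{2m}\big)+z^2 .
\]
This set lies in $[-2,2]^3$, where $D^2\rho$ is positive definite. So $\Omega$ is uniformly convex. Let $D_z$ be its section at height $z$. For small $z\ge0$ the formula for $\rho$ gives
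\begin{equation}\label{shape}
1-|x|\ge cz\ \text{ on }\bar D_z,\qquad x^2\ge cz\ \text{ on }\partial D_z\cap\{|y|\le1\}.
\end{equation}

Suppose that $|x|\le|y|\le1$ and $\rho(x,y,0)\ge1$. Then $y^{2m}\ge\frac13$ and $1-y^{2m}\le\frac43x^2$, so $1-|y|\le2x^2/m\le\eta x^2/2$. For small $z\ge0$, the points of $\partial D_z\cap\bar Q$ near $(0,\pm1)$ satisfy these hypotheses. Using continuity for the remaining points, we find $s_0,z_0>0$ such that
\begin{equation}\label{fat}
1-|y|\le\eta x^2\quad\text{on }\partial D_z\cap\bar Q\cap\{x^2-y^2\le s_0\},\qquad0\le z\le z_0 .
\end{equation}

Let $\chi=\chi_0(x^2-y^2)$, where $0\le\chi_0\le1$ is smooth, $\chi_0(s)+\chi_0(-s)=1$, and $\chi_0(s)=1$ for $s\ge s_0$. Decreasing $z_0$ if necessary, define on $\partial\Omega\cap\{|z|\le2z_0\}$
\[
\varphi=\chi\,(M-g(y))+(1-\chi)(g(x)-M).
\]
Multiply it by an even cutoff in $z$ that equals $1$ for $|z|\le z_0$, and extend it by zero. The formula uses $g$ only on a compact subset of $(-1,1)$, so $\varphi\in\Lip^\beta(\partial\Omega)$. We claim that for some $a>0$
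\begin{equation}\label{lateral}
\varphi\ge v_*+2az^{\beta/2}\quad\text{on }\partial\Omega\cap\{|y|\le1,\ 0\le z\le z_0\}.
\end{equation}
Where $\chi=1$, we have $\varphi-v_*\ge\varphi-V=M-g(x)$. Where $\chi<1$, we have $\varphi-v_*\ge g(x)-M-v_*\ge\frac12g(x)$ by \eqref{fat} and \eqref{valley}. In both cases \eqref{g} and \eqref{shape} give \eqref{lateral}.

\subsection*{The integrand}
Let $\lambda:\R\to(0,\infty)$ be smooth and Lipschitz, with $\lambda'<0<\lambda''$. With $Z$ a standard Gaussian vector in $\R^2$, put
\[
\Psi(p,s)=\mathbb E\,E(p+sZ),\qquad F(p,q)=\Psi(p,\lambda(q)).
\]
The function $\Psi$ is jointly convex. For $s>0$ it is smooth, with $D_p^2\Psi>0$ and $\Psi_s=s\operatorname{tr}D_p^2\Psi>0$. It follows that $F$ is smooth and Lipschitz, with $D^2F>0$ and
\begin{equation}\label{F}
E(p)\le F(p,q)\le E(p)+C\lambda(q),\qquad|F_{p_2}|\le1,\qquad F_q\le0 .
\end{equation}
The domain, the integrand and the data are invariant under $u(x,y,z)\mapsto-u(y,x,-z)$. Hence
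\begin{equation}\label{zero}
u[F,\varphi](0)=0 .
\end{equation}

By \eqref{moll} there are smooth $\varphi^k\ge\varphi$ that converge uniformly to $\varphi$ and are bounded in $\Lip^\beta$. By \eqref{classical}, the $C^{\beta/2}(\bar\Omega)$ norms of the $F$-minimizers $u[F,\varphi^k]$ are bounded by a constant $C_0$ that depends on neither $k$ nor $\lambda$. Write $\Sigma_d=\bar\Omega\cap\{z=d,\ |y|\le1\}$.

\begin{lemma}\label{step}
Let $0<d'<d\le z_0$. Let $t$ be absolutely continuous on $[0,d]$, with $t(z)\le2az^{\beta/2}$ and $t'\ge R$. For every $\sigma>0$ there is $\ve>0$ with the following property. If $\lambda(R)\le\ve$ and $u=u[F,\varphi^k]$ satisfies $u\ge v_*+t(d)$ on $\Sigma_d$, then
\[
u\ge v_*+t(d')-\sigma\quad\text{on }\Sigma_{d'} .
\]
\end{lemma}

\begin{proof}
Let $G=\Omega\cap\{|y|<1,\ 0<z<d\}$ and $v=v_*(X)+t(z)$. By \eqref{shape}, $G\subset Q\times\R$. By \eqref{F}, the field $(\xi,0)$ is saturated along $z$, $1-y$ and $1+y$. On the rest of $\partial G$ we have $v\le u$, by \eqref{lateral} and the hypothesis on $\Sigma_d$. Put
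\[
\mathcal B(X,p)=E(p)-E(Dv_*(X))-\xi(X)\cdot(p-Dv_*(X))\ge0 ,
\]
and let $D'$ be the gradient in $X$. Lemma \ref{compare} and \eqref{F} give
\begin{equation}\label{bregman}
\int_{G\cap\{u<v\}}\mathcal B(X,D'u)\le C\lambda(R).
\end{equation}

If the lemma fails, there are counterexamples $u_j$ for which the right side of \eqref{bregman} tends to zero. By the bound $C_0$, a subsequence converges uniformly to some $u_\infty$. It suffices to show that the open set $O=G\cap\{u_\infty<v\}$ is empty. By \eqref{bregman}, $\mathcal B(X,D'u_j)\to0$ in $L^1_{\rm loc}(O)$.

For $X\in L$ the convex function $\mathcal B(X,\cdot)$ vanishes only at $DV(X)$, by Lemma \ref{integrand}. Hence $D'u_j\to DV$ locally in $L^1$ on $O\cap(L\times\R)$. For fixed $z\in(0,d)$, the function $v-u_\infty$ is therefore locally constant on the part of $L\cap D_z$ where it is positive. The set $L\cap D_z$ is convex, and its closure meets $\partial D_z$, where $v\le u_\infty$. So $v\le u_\infty$ on $\bar L\cap D_z$.

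Outside $\bar L$, say in the first quadrant, $\mathcal B$ is a convex function of $p$ alone with zero set $\mathcal K$. By Jensen's inequality, mollifications of $u_\infty$ have $D'$-gradient in $\mathcal K$ on compact subsets of this part of $O$. By \eqref{cell}, $v-u_\infty$ is nonincreasing there along each half-line $Y(\theta)+sY'(\theta)$, $s>0$. Start from a point of $O$ and follow its half-line backwards at fixed $z$. Then $v-u_\infty$ stays bounded below by its initial positive value until we reach $\bar L$ or $\partial D_z$. This is impossible, so $O$ is empty.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
Put $d_j=16^{-j}z_0$. On $[0,d_0]$ define
\[
t_0(z)=\min\big\{2az^{\beta/2},\ k_0(z_0/2-z)\big\},\qquad R_0=-k_0 ,
\]
where $k_0$ is so large that $t_0(d_1)=2ad_1^{\beta/2}$ and $v_*+t_0(d_0)\le-C_0$. For $j\ge1$ define on $[0,d_j]$
\[
t_j(z)=\min\Big\{2az^{\beta/2},\ \frac a2d_j^{\beta/2}\Big(1+\frac z{d_j}\Big)\Big\},\qquad R_j=\frac a2d_j^{\beta/2-1}.
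\]
Then $t_j'\ge R_j$ and $t_j(d_{j+1})=2ad_{j+1}^{\beta/2}$ for $j\ge0$, and $t_j(d_j)=ad_j^{\beta/2}$ for $j\ge1$. Also $R_j\uparrow\infty$. Let $\ve_j$ be given by Lemma \ref{step} for $d=d_j$, $d'=d_{j+1}$, $t=t_j$ and $\sigma=ad_{j+1}^{\beta/2}$. These numbers do not depend on $\lambda$.

Choose $\lambda$ with $\lambda(R_j)\le\ve_j$ for all $j$. For instance, let $\mu$ be smooth with bounded derivatives of all positive orders, $\mu=0$ on $[0,\infty)$ and $\mu''>0$ on $(-\infty,0)$. Then $\lambda(q)=\sum_i\alpha_i\mu(q-R_i)$ will do if the $\alpha_i>0$ decrease fast enough.

The hypothesis of Lemma \ref{step} holds for $j=0$ by the choice of $k_0$. Its conclusion for $j$ is its hypothesis for $j+1$. By induction,
\[
u[F,\varphi^k]\ge v_*+ad_j^{\beta/2}\quad\text{on }\Sigma_{d_j},\qquad j\ge1 .
\]
Let $k\to\infty$. Since $v_*(0,0)=0$, we get $u[F,\varphi](0,0,d_j)\ge ad_j^{\beta/2}$ for all $j\ge1$. Together with \eqref{zero}, this proves the theorem.
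\end{proof}

\begin{thebibliography}{99}

\bibitem{Bo} P. Bousquet, \emph{On the lower bounded slope condition}, J. Convex Anal. \textbf{14} (2007), 119--136.

\bibitem{BMT} P. Bousquet, C. Mariconda and G. Treu, \emph{H\"older continuity of solutions to a basic problem in the calculus of variations}, C. R. Math. Acad. Sci. Paris \textbf{346} (2008), 1301--1305.

\bibitem{Ce} A. Cellina, \emph{On the bounded slope condition and the validity of the Euler Lagrange equation}, SIAM J. Control Optim. \textbf{40} (2002), 1270--1279.

\bibitem{Cl} F. Clarke, \emph{Continuity of solutions to a basic problem in the calculus of variations}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{4} (2005), 511--530.

\bibitem{CEP} H. Cohn, N. Elkies and J. Propp, \emph{Local statistics for random domino tilings of the Aztec diamond}, Duke Math. J. \textbf{85} (1996), 117--166.

\bibitem{DF} C. De Filippis, \emph{Necessity of Ladyzhenskaya \& Ural'tseva's sufficient conditions in nonuniform ellipticity}, arXiv:2608.30898.

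\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic partial differential equations of second order}, Springer, Berlin, 2001.

\bibitem{Gi} E. Giusti, \emph{Direct methods in the calculus of variations}, World Scientific, River Edge, NJ, 2003.

\bibitem{Gm} F. Gmeineder, \emph{The sharp ellipticity threshold for $W^{1,1}$-regularity}, arXiv:2609.29826.

\bibitem{Ha} P. Hartman, \emph{On the bounded slope condition}, Pacific J. Math. \textbf{18} (1966), 495--511.

\bibitem{HS} P. Hartman and G. Stampacchia, \emph{On some non-linear elliptic differential-functional equations}, Acta Math. \textbf{115} (1966), 271--310.

\bibitem{JS} H. Jenkins and J. Serrin, \emph{Variational problems of minimal surface type. II}, Arch. Rational Mech. Anal. \textbf{21} (1966), 321--342.

\bibitem{Kr} N. V. Krylov, \emph{Interior first-order derivative estimates for solutions of nonlinear degenerate elliptic equations with constant coefficients}, Comm. Partial Differential Equations \textbf{18} (1993), 1--40.

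\bibitem{LU} O. A. Ladyzhenskaya and N. N. Ural'tseva, \emph{Local estimates for gradients of solutions of non-uniformly elliptic and parabolic equations}, Comm. Pure Appl. Math. \textbf{23} (1970), 677--703.

\bibitem{MT} C. Mariconda and G. Treu, \emph{H\"older regularity for a classical problem of the calculus of variations}, Adv. Calc. Var. \textbf{2} (2009), 311--320.

\bibitem{Mi} M. Miranda, \emph{Un teorema di esistenza e unicit\`a per il problema dell'area minima in $n$ variabili}, Ann. Scuola Norm. Sup. Pisa (3) \textbf{19} (1965), 233--249.

\bibitem{NS} K. Nomizu and T. Sasaki, \emph{Affine differential geometry}, Cambridge University Press, Cambridge, 1994.

\bibitem{Ra} T. Rad\'o, \emph{Geometrische Betrachtungen \"uber zweidimensionale regul\"are Variationsprobleme}, Acta Litt. Sci. Szeged \textbf{2} (1926), 228--253.

\bibitem{Zh} W. Zhou, \emph{Interior regularity of fully nonlinear degenerate elliptic equations, I: Bellman equations with constant coefficients}, arXiv preprint, 2013.

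\end{thebibliography}

\end{document}
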